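# Using forks and lines to realise transition systems in structured excitable media at the highest possible rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stevens showed that the behaviour of any structure made from excitable forks and lines can be deduced as a transition system. I prove a converse. Let $R$ be the least interval at which a channel can carry successive excitations. Given one start event, a transition system can be realised on inputs spaced at least $R$ apart, with a constant delay and no slowing down, if and only if its outputs are also spaced at least $R$ apart. The structure can be planar and of polynomial size. For systems that rest until they receive an input, the start event is unnecessary when the inputs are at least $R+1$ apart, and $R+1$ cannot be reduced. As an application, predicting the response of a planar structure to one excitation is PSPACE-complete.

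**Keywords:** Transition systems, Excitable media, Finite state machines, Refractory period, Planar circuits

## 1 Introduction

An excitable medium carries excitations at a fixed speed, destroys those that meet head on, and needs time to recover after each one. These properties make it possible to process information in a network of narrow channels. They also limit how quickly such a network can work, and it is natural to ask where the limit lies.

Stevens [1] modelled two elementary structures, the line and the fork, as transition systems. He gave composition rules, proved that they preserve his constraints on transition systems, and used them to analyse several examples. The largest was a modulo-2 counter, which works when the second input arrives 35, 36 or 37 time units after the first. His method leads from a structure to its behaviour. It does not say which behaviours can be obtained.

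A good deal is known about what can be built when the designer controls the timing of the inputs. O'Keefe [2] made Boolean circuits from domino forks. Stevens [3] removed the need for bridges and for timing constraints, in circuits that are used once. For Belousov-Zhabotinsky media there are logic gates [4,5], ring memories [6], counters [7], and circuits controlled by periodically illuminated valves [8]. Much earlier, Crane [9] obtained digital logic from active lines, using a junction through which one line makes another refractory. I know of no earlier result that identifies the behaviours of reusable forks and lines, or the input rate at which a general behaviour can be sustained.

The difficulty is that an inhibiting excitation has to travel against the excitations it is meant to remove, and a channel working at its full rate leaves no room for this. Section 3.4 shows that the obstacle is real: when the only input is an unbroken train at the full rate, a structure which passes the first excitation to an output passes all of them.

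The three questions I answer are:

1. Which transition systems can be realised by forks and lines, when inputs may arrive at any times that a channel can deliver them?
2. When can this be done without a start signal?
3. How hard is it to deduce the behaviour of a structure from its components?

Several ingredients are borrowed. Locating a collision in order to compare two times goes back to [4,5], and the resulting operation resembles the precedence operator of Smith's space-time algebra [10]. The crossover made from three exclusive-or gates is standard [11]. Running a finite state machine at full speed with slow components, by reading its input in blocks, is also a known technique [12,13,14]. The new parts are the inhibiting gate and its exact analysis, the method of reading an arbitrary full-rate input, and the sharp threshold for starting without a signal.

## 2 Fork structures and streams of events

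### 2.1 Cells and structures

We restate the reusable unit length line and fork of [1], and call both of them *cells*. A cell has two sides. A line has one port on each side. A fork has its stem on one side and its two arms on the other. Every port has an input event and an output event. Time takes values in $\mathbb N=\{0,1,2,\dots\}$, and an integer $R\ge2$ is fixed throughout.

**Definition 1.** Every cell is initially *ready*. A ready cell that receives an input at time $t$ is *excited* at $t$.

- If all its inputs at $t$ are on one side, it emits at $t+1$ from every port on the other side, and is ready again at $t+R$.
- If it has inputs on both sides, there is a *collision*. It emits nothing, and is ready again at $t+R$ or at $t+R-1$, according to a fixed convention.

A cell that is not ready ignores its inputs.

A recovery time $r$, counted from the end of the output step, gives $R=r+2$. The two conventions differ in whether a colliding cell skips the output step. All our results hold for both.

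**Definition 2.** A *structure* is a finite set of cells in which some pairs of ports, belonging to different cells, are joined. The output event of each joined port is the input event of its partner. A structure is *planar* if it can be drawn in a disc without crossings, with its unjoined ports on the boundary.

What a cell emits at time $t$ depends only on its inputs before $t$. By induction on time, an assignment of events to ports that agrees with the external inputs and with the rule of every cell is therefore the actual run. We will often find a run by checking such an assignment.

A *stream* is a set of integer times that is bounded below. It is *$S$-sparse* if distinct elements differ by at least $S$. We write $X+d$ for the stream $X$ shifted by $d$, and apply these terms to tuples of streams componentwise. By Definition 1, every port emits an $R$-sparse stream. The $R$-sparse inputs thus include everything that one structure can send to another.

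For any stream $X$, let $\langle X\rangle$ be obtained by scanning $X$ in increasing order, keeping the first element, and keeping each later element if it is at least $R$ after the last one kept.

### 2.2 Modules

A *module* is a planar structure with an ordered list of input ports on its left and an ordered list of output ports on its right. It *computes* $f$ on a class of inputs if there is a constant $d$, its *delay*, with the following property. When it receives a tuple $X$ from the class, and nothing at its output ports, it emits $f(X)+d$ from its output ports and nothing from its input ports. Modules can be reflected, stacked, and joined in series.

The following modules work on $R$-sparse streams, directly from Definition 1.

- A *wire* is a chain of lines. It reproduces its input.
- A *split* is a fork entered at its stem. It makes two copies of its input.
- A *merge* is a fork entered at its arms. It computes $\langle X\cup Y\rangle$.
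- A *sink* is a split whose arms are joined by one line cell. The two copies collide, so it discards its input.
- A *ring* of length $L\ge R$ is a merge followed by a split, with one arm of the split led back to the merge through $L-2$ line cells. From $\{t\}$ it computes $t+L\mathbb N$.

When $L=R$, a ring computes $\min X+R\mathbb N$ from any nonempty $X$, because the circulating excitation returns to the merge at exactly the moments when the merge becomes ready.

We describe larger modules by rewriting a list of streams, as in $(X,Y,Z)\to(X,f(Y,Z))$. Each step applies a module to *adjacent* entries, so the result is planar. The delay of that module is matched by lengthening the wires that pass it. A step may also shift one entry by any constant. For a positive shift we lengthen its wire, and for a negative shift we lengthen all the other wires. From now on, times are stated with the common accumulated delay left out.

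### 2.3 Comparing and inhibiting

Our constructions make excitations collide in matched pairs, so that no one way lines are needed.

**Proposition 1.** *For each integer $B\ge1$ there is a module, the* comparator, *with the following property. Let $X=\{x_1<x_2<\cdots\}$ and $Y=\{y_1<y_2<\cdots\}$ be $R$-sparse and have the same number of elements, finite or infinite. If $|x_j-y_j|\le B$ for all $j$, it computes $\{x_j : x_j<y_j\}$.*

*Proof.* Take a chain of cells numbered $-B,\dots,B$. Cell 0 is a fork with its stem joined to cell $-1$ and one arm joined to cell 1. Its other arm is the output, and all other cells are lines. Feed $X$ into cell $-B$ and $Y$ into cell $B$.

Subtract $B$ from all times, and put $\mu_j=(y_j-x_j)/2$, so that $|\mu_j|<B$. We claim that cell $i$ is excited exactly at the times
$$e_j(i)=\min(x_j+i,\;y_j-i),$$
from the lower-numbered side if $i<\mu_j$, from the higher-numbered side if $i>\mu_j$, and in a collision if $i=\mu_j$.

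Under this assignment, cell $i$ receives an input from below at $x_j+i$ when $i-1<\mu_j$, and from above at $y_j-i$ when $i+1>\mu_j$. There are three cases.

- If $|i-\mu_j|\ge1$, it receives only one of these inputs, at $e_j(i)$.
- If $|i-\mu_j|=1/2$, it receives one at $e_j(i)$ and the other at $e_j(i)+1$. The second is ignored because $R\ge2$.
- If $i=\mu_j$, it receives both at $e_j(i)$.

Since $e_{j+1}(i)\ge e_j(i)+R$, the cell is ready at each $e_j(i)$. The assignment is therefore the run. The end cells are excited only from outside, so nothing leaves the input ports. The output arm emits exactly when $0<\mu_j$, one step after $x_j$. ∎

The next module inhibits one stream by another. It is defined by
$$(X,Y)\to(X,Y,Y)\to(Z,Y)\to(Z,Z+1,Y)\to(Z,W)\to(X\oslash Y),$$
where $Z=\langle X\cup Y\rangle$, $W=\langle (Z+1)\cup Y\rangle$, and the last step is a comparator with $B=1$.

For example, let $R=3$, $X=\{0\}$ and $Y=\{3,6,10\}$. Then $Z=\{0,3,6,10\}$, $W=\{1,4,7,10\}$ and $X\oslash Y=\{0,3,6\}$. The event at 0 has drawn the full-rate train behind it through to the output. This is the only way in which events of $Y$ can reach the output.

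**Proposition 2.** *For all $R$-sparse $X$ and $Y$, the streams $Z$ and $W$ satisfy the hypotheses of Proposition 1. The output $X\oslash Y$ is the subset of $Z$ determined recursively by*
$$z\in X\oslash Y\iff z\notin Y\ \text{ or }\ z-R\in X\oslash Y. \tag{1}$$
*In particular, $X\oslash Y=X\setminus Y$ whenever $X\cup Y$ is $(R+1)$-sparse.*

*Proof.* Write $Z=\{z_1<z_2<\cdots\}$. The intervals $[z_j,z_j+R-1]$ are disjoint and cover $Y$. They also cover $Z+1$, since $R\ge2$. Each contains at most one element of $W$.

We show by induction that the $j$th interval contains an element $w_j$ of $W$, equal to $z_j$ or $z_j+1$. For $j>1$ we have $w_{j-1}+R\le z_{j-1}+1+R\le z_j+1$. So $z_j+1$ is kept unless $z_j$ is kept first, and the same holds for $j=1$.

The time $z_j$ fails to be kept exactly when $z_j\notin Y$, or when $j>1$, $z_j=z_{j-1}+R$ and $w_{j-1}=z_{j-1}+1$. The comparator selects those $z_j$ with $w_j=z_j+1$, which gives (1). If $X\cup Y$ is $(R+1)$-sparse, then $Z=X\cup Y$ and the second alternative in (1) never occurs. ∎

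Two of these gates allow a slow stream to sample a fast one. Define
$$P\wedge E=\{t\in P : E\cap(t-R,t]\ne\emptyset\}.$$

**Proposition 3.** *There is a module, the* sampler, *that computes $P\wedge E$ whenever $P$ is $2R$-sparse and $E$ is $(R+1)$-sparse.*

*Proof.* Let $V=P\oslash E$. The sampler is $(P,E)\to(P+1,P,E)\to(P+1,V)\to((P+1)\oslash V)$, followed by a shift by $-1$.

We first determine $V$. An element $v$ of $V\setminus P$ lies in $E$, so $v-R\in V$ by (1). As $v-R\notin E$, we obtain
$$V\setminus P\subseteq (V\cap P)+R. \tag{2}$$

Now let $t\in P$.

- If $t\in E$, then $t-R$ is in neither $P$ nor $E$, so $t\notin V$ by (1).
- If $E$ contains some $e$ with $t-R<e<t$, then $P\cup E$ misses $(e-R,e)$. The merge keeps $e$ and discards $t$, so $t\notin V$.
- If $E$ misses $(t-R,t]$, the merge keeps $t$, and $t\in V$.

Hence $V\cap P=P\setminus(P\wedge E)$.

By (2), the stream $(P+1)\cup V$ lies in the intervals $[t,t+R]$ with $t\in P$. These are at distance at least $R$ from each other, so the merge in the second gate keeps the first element in each. If $t\in V$, that element is $t$, and $t+1$ is discarded. If $t\notin V$, then by (2) the only element is $t+1$, and it is not in $V$.

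The first alternative in (1) therefore contributes exactly $(P\wedge E)+1$. The second contributes nothing, because for $t\in P$ the time $t+R+1$ lies in none of the intervals. ∎

## 3 Realising transition systems

Constraints 1 and 4 of [1] require a transition system to be deterministic and its outputs to depend only on its state. We can therefore specify a finite transition system $M$ by a state set $Q$, an initial state $q_0$, a next-state function $\delta$ and an output function $\omega$. At time $t$ it emits the events $\omega(q_t)$, and it moves to $q_{t+1}=\delta(q_t,A_t)$, where $A_t$ is the set of input events at $t$. We write $M(X)$ for its output streams when its input streams are $X=(X_1,\dots,X_k)$, with each $X_i\subseteq\mathbb N$.

A structure does nothing until it is excited, whereas $M$ may act without any input. We begin by allowing one extra event to mark time 0.

**Definition 3.** Consider a structure with input ports, output ports and a *start port*. It *realises* $M$ on a class $\mathcal C$ of inputs if there is a constant $D$ with the following property. For every $X\in\mathcal C$, when it receives $X$ at its input ports and $\{0\}$ at its start port, it emits $M(X)+D$ from its output ports and nothing elsewhere. A *self-starting* realisation is defined in the same way, without the start port.

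One time unit of $M$ is thus one time unit of the medium.

**Theorem 1.** *Let $M$ be a transition system and let $\mathcal C$ be any class of $R$-sparse inputs. Some structure realises $M$ on $\mathcal C$ if and only if $M(X)$ is $R$-sparse for every $X\in\mathcal C$.*

*The structure can be chosen to be a planar module, depending only on $M$, with the start port first in its list of inputs. For fixed $R$ and fixed numbers of input and output events, its size and delay are polynomial in $|Q|$.*

By [1], every structure is itself a transition system. Theorem 1 therefore identifies, up to a constant delay, all the ways in which a structure can transform $R$-sparse streams. We prove it in the next two subsections.

### 3.1 Synchronous streams

Put $K=2R$, and call a stream *synchronous* if it is a subset of $K\mathbb Z$. For synchronous streams a merge computes union, and Proposition 2 gives set difference. Intersection is $X\setminus(X\setminus Y)$. Symmetric difference is computed by
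$$(X,Y)\to(X,X\cup Y,X\cup Y,Y)\to(Y\setminus X,X\setminus Y)\to(X\triangle Y),$$
and two adjacent synchronous streams can then be exchanged:
$$(X,Y)\to(X,X\triangle Y,X\triangle Y,Y)\to(Y,X).$$

A block of synchronous entries in a list can thus be copied and reordered freely. Suppose that the block contains $\{0\}$ and that $L$ is a multiple of $K$. A ring supplies $L\mathbb N$, which serves as the constant true. Any Boolean circuit can then be evaluated, once for each time $nL$, on streams contained in $L\mathbb N$.

**Proposition 4.** *Let $\mathcal A$ be a finite automaton that, at each step $n$, reads $a$ bits and writes $b$ bits depending on its state and the bits read. Represent a sequence of bits by the stream of times $nK$ at which the bit is 1. There is a module that computes the $b$ output streams from $\{0\}$ and the $a$ input streams. For fixed $a$, $b$ and $R$, its size and delay are polynomial in the number of states.*

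*Proof.* Let $p,q$ range over the states, and let $q_0$ be the initial state. Build a module $H$ with synchronous inputs $(F_q)$, $J$, $(T_{pq})$ and outputs $(F'_q)$, $(U_q)$, in those orders, where
$$U_{q_0}=F_{q_0}\cup J,\qquad U_q=F_q\ \ (q\ne q_0),\qquad F'_q=\bigcup_p\,(U_p\cap T_{pq}).$$
Let $d$ be its delay. Choose the least $m\ge1$ for which $L=mK\ge d$. Join each $F'_q$ to $F_q$ by a wire of length $L-d$. These wires form nested arcs over the top of $H$, so the result is planar, and they impose $F_q=F'_q+L$.

Divide the steps of $\mathcal A$ into blocks of $m$. For each input stream $S$ and each $0\le h<m$, compute $(S-hK)\cap L\mathbb N$. These streams present all the input bits of block $n$ at time $nL$. From them a Boolean circuit computes
$$T_{pq}=\{nL:\text{the input in block $n$ takes state $p$ to state $q$}\}.$$
Supply these streams to $H$, together with $J=\{0\}$. The streams
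$$U_q=\{nL:\mathcal A\text{ is in state $q$ at the beginning of block }n\}$$
satisfy the equations of $H$ and of the feedback wires, so they describe the run.

A second Boolean circuit computes the output bits of block $n$ from $(U_q)$ and copies of the input bits. For each output, shift the stream for step $h$ of the block by $hK$, and take the union over $h$.

The module $H$ does not depend on $m$. Its delay, and hence $m$, is polynomial in the number of states. Both Boolean circuits have polynomial size, since each simulates $m$ steps from each state. Crossovers and matching wires add polynomially many cells. ∎

### 3.2 Reading streams at the full rate

The sampler cannot be applied directly to an $R$-sparse input. We first replace the input by several $(R+1)$-sparse streams that together determine it.

**Proposition 5.** *There is a module, depending only on $R$, which takes $\{0\}$ and an arbitrary $R$-sparse stream $X\subseteq\mathbb N$ and computes a fixed number of streams contained in $K\mathbb N$, among them $\{0\}$. A fixed finite automaton reading these streams can determine $(X+R)\cap[nK,(n+1)K)$ at its $n$th step.*

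*Proof.* Put $X'=X+R$. There are three stages.

*Bounding the gaps.* For each of the two clocks $C=R+K\mathbb N$ and $C=2R+K\mathbb N$, form
$$Z_C=\langle X'\cup C\rangle=\{z_1<z_2<\cdots\},\qquad\text{and put } z_0=0.$$
We have $R\le z_1\le2R$. For $j\ge1$, the interval $[z_j+R,z_j+3R-1]$ contains an element of $C$. Hence
$$R\le z_{j+1}-z_j\le3R-1\qquad(j\ge0).$$

For $t\ge R$, the interval $(t-R,t]$ contains exactly one multiple of $R$, so one of the two clocks misses it. For that clock,
$$t\in X'\iff t\in Z_C, \tag{3}$$
because $t\notin C$, and an element of $X'$ can be discarded only on account of a clock event less than $R$ before it.

*Measuring the gaps.* Merging $\{0\}$ with $Z_C$ gives $\{z_0,z_1,\dots\}$. For each $\theta=R,\dots,3R-2$, compare this stream with $Z_C-\theta$. The comparator pairs $z_j$ with $z_{j+1}-\theta$, and these differ by less than $2R$. By Proposition 1 with $B=2R$, it computes
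$$E_{C,\theta}=\{z_j : j\ge0,\ z_{j+1}-z_j>\theta\}.$$
Each element of this stream is followed by a gap greater than $R$, so it is $(R+1)$-sparse. Moreover,
$$z_{j+1}=z_j+R+|\{\theta : z_j\in E_{C,\theta}\}|. \tag{4}$$

*Sampling.* For each $E=E_{C,\theta}$ and each $0\le i<K$, use Proposition 3 to compute $((K\mathbb N+i)\wedge E)-i$, which is a subset of $K\mathbb N$. Between them these streams present, at time $nK$, the bits
$$\alpha(t)=[\,E\cap(t-R,t]\neq\emptyset\,]\qquad(nK\le t<(n+1)K).$$
Put $\alpha(-1)=0$. Since $E$ is $(R+1)$-sparse,
$$t\in E\iff\alpha(t)=1\text{ and }\alpha(t-1)=0. \tag{5}$$

An automaton can scan the times $t$ in order, $K$ of them per step, using (5), then (4), then (3). It needs to remember the preceding bits $\alpha$, the time remaining until the next element of each $Z_C$, and whether it has yet reached $t=R$. This is a bounded amount of information.

It remains to check planarity. Keep the synchronous streams, including $\{0\}$, in a block at the beginning of the list, and process the others depth first. The stream $X'$, $Z_C$ or $E$ in current use is always the first entry after the block. Copy it as required, and move any clock or copy of $\{0\}$ that is needed to the end of the block before shifting it. Each of the operations above then acts on adjacent entries, and leaves its result immediately after the block. A sampled stream joins the block, and a stream that is no longer needed goes into a sink. Only synchronous streams are ever exchanged. ∎

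*Proof of Theorem 1.* The condition is necessary because every port emits an $R$-sparse stream.

For sufficiency, begin with the list $(\{0\},X_1,\dots,X_k)$. Apply Proposition 5 to $X_1$, then to $X_2$, and so on. Each input is adjacent to the synchronous block when its turn comes.

Let $\mathcal A$ combine the $k$ decoding automata with $M$. At step $n$ it recovers the part of $X+R$ in $[nK,(n+1)K)$ and advances $M$ through those times, starting $M$ at time $R$. It writes $K$ bits for each output of $M$. This automaton has $O(|Q|)$ states, and we apply Proposition 4 to it.

For each output of $M$ we now have synchronous streams $O_0,\dots,O_{K-1}$ such that $\bigcup_i(O_i+i)$ is the corresponding stream of $M(X)+R$. Arrange them in adjacent groups, in the desired order of outputs. Shift each $O_i$ by $i$, and merge each group. When $M(X)$ is $R$-sparse, so is every partial union, and the merges discard nothing. The bounds on size and delay follow from Proposition 4. ∎

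### 3.3 Structures that start themselves

Call $M$ *quiescent* if $\delta(q_0,\emptyset)=q_0$ and $\omega(q_0)=\emptyset$. Such a system can be started at its first input, provided that this one event can be isolated from all those that follow. Write $\operatorname{first}(X)=\{\min X\}$, with $\operatorname{first}(\emptyset)=\emptyset$.

**Proposition 6.** *There is a module that computes $\operatorname{first}(X)$ for every $(R+1)$-sparse $X$. There is also a module that computes $\operatorname{first}(U\cup V)$ whenever $U$ and $V$ each have at most one element.*

*Proof.* If there is no input, nothing happens. Otherwise let $t=\min X$. A ring of length $R$ computes $S=t+R\mathbb N$. Since $t+R\notin X$,
$$\langle X\cup(S+R+1)\rangle=\{t,\ t+R+1,\ t+2R+1,\dots\}.$$
Compare this with $S+1=\{t+1,\ t+R+1,\ t+2R+1,\dots\}$. Only the first pair differs, so the comparator computes $\{t\}$. The steps
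$$(X)\to(X,S)\to(X,S+R+1,S+1)\to(\langle X\cup(S+R+1)\rangle,S+1)$$
show that the module is planar.

For the second module, compute in succession
$$V'=V\setminus(V\wedge(U+1)),\qquad U'=U\setminus(U\wedge(V'+1)).$$
Propositions 2 and 3 apply, and the first calculation has the planar form $(U,V)\to(U,V\wedge(U+1),V)\to(U,V')$. The second is its mirror image. Together they delete the later event if it comes between 1 and $R$ time units after the earlier one, and otherwise change nothing. So $U'\cup V'$ is $(R+1)$-sparse and has the same first element as $U\cup V$. Merge $U'$ with $V'$ and apply the first module. ∎

**Theorem 2.** *Let $M$ be quiescent and let $\mathcal C$ be any class of $(R+1)$-sparse inputs. Then $M$ has a self-starting realisation on $\mathcal C$ if and only if $M(X)$ is $R$-sparse for every $X\in\mathcal C$. The structure can be planar, with the bounds on size and delay of Theorem 1.*

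*Proof.* Necessity is as before. For sufficiency, observe that a structure with no inputs stays in its initial state. The modules of Theorem 1 can therefore be started at any time no later than their first input.

Apply Theorem 1 to the system that emits one event at time 0 on one output, and copies its input to another output one step later. After a reflection and a shift, this gives a module for
$$(X,\sigma)\to(\sigma,X). \tag{6}$$
It is valid when $X$ is $R$-sparse and $\sigma$ is a single event no later than any event of $X$. It is also valid when both streams are empty.

Put $\sigma_j=\operatorname{first}(X_j\cup\dots\cup X_k)$. Proposition 6 replaces the last entry $X_k$ of the input list by $(\sigma_k,X_k)$. For $j=k-1,\dots,1$, Proposition 6 and (6) give
$$(X_j,\sigma_{j+1})\to(X_j,\operatorname{first}(X_j),\sigma_{j+1})\to(X_j,\sigma_j)\to(\sigma_j,X_j).$$
We reach the list $(\sigma_1,X_1,\dots,X_k)$, and apply the module of Theorem 1 for $M$.

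If $\sigma_1=\{t\}$, this computes $M(X-t)+t$, which equals $M(X)$ because $M$ is quiescent. If $\sigma_1$ is empty, neither the structure nor $M$ emits anything. ∎

### 3.4 Saturated inputs

We now show that $R+1$ cannot be replaced by $R$ in Theorem 2. The *single-use version* of a structure is the one in which an excited cell never becomes ready again, as with toppling dominoes.

**Theorem 3.** *Take any structure, planar or not. Let some of its unjoined ports, the* driven *ports, receive $R\mathbb N$, and let the others receive nothing. Consider also the single-use version, with one event at time 0 at each driven port. An undriven unjoined port emits $s+R\mathbb N$ if it emits at time $s$ in the single-use version, and otherwise it emits nothing.*

*Proof.* In the single-use run, let $\tau(c)$ be the time at which cell $c$ is excited. Call $c$ *clear* if it is excited without a collision, *blocked* if it has a collision, and *idle* if it is never excited. A clear cell has an entry side and an exit side.

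In that run, a clear cell $c$ can receive an input on its exit side only at time $\tau(c)+1$. Indeed, such an input arrives after $\tau(c)$, so it comes from a neighbour $u$ with $\tau(u)\ge\tau(c)$. The output of $c$ reaches $u$ through the same pair of ports at $\tau(c)+1$, so $\tau(u)\le\tau(c)+1$. If equality held, $u$ would be excited on that side and would not emit there. Hence $\tau(u)=\tau(c)$.

We claim that in the reusable run every port behaves as the theorem describes, with one exception. The stem of a blocked fork $c$ may emit *stray* events, at times after $\tau(c)$ that are congruent to $\tau(c)$ modulo $R$.

Such a stem received an input at $\tau(c)$ in the single-use run. It is therefore either driven, or joined to the exit side of a clear cell $u$ with $\tau(u)=\tau(c)-1$. In particular, the claim implies the theorem.

We prove the claim by induction on time, checking that each cell emits as claimed if its earlier inputs are as claimed.

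- An idle cell receives nothing.
- A clear cell $c$ receives nothing before $\tau(c)$, and receives an input on its entry side at each time in $\tau(c)+R\mathbb N$. Inputs on its exit side, including stray events, arrive only at times congruent to $\tau(c)+1$. It is therefore excited exactly at the times $\tau(c)+R\mathbb N$, without collisions.
- A blocked cell $c$ receives nothing before $\tau(c)$, and receives inputs on both sides at each time in $\tau(c)+R\mathbb N$. It has a collision at each of these times, unless it recovers one step early and receives an input at that step. Such an input can come only through the remaining arm of a fork, and it then recurs every $R$ steps. From that point on the fork is excited through this arm alone, at times congruent to $\tau(c)-1$, and it emits only stray events. ∎

Consequently, suppose that the response of $M$ to the input $R\mathbb N$ is neither empty nor of the form $s+R\mathbb N$. Then $M$ has no self-starting realisation on any class containing that input.

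## 4 Examples

### 4.1 A modulo-2 counter

Let $M$ emit an event one step after every second input event. It has three states and is quiescent. On $R$-sparse inputs its outputs are $2R$-sparse, and on the input $R\mathbb N$ it emits $R+1+2R\mathbb N$.

Take the recovery time of 5 used in [1], so that $R=7$. The three theorems settle the rate at which this counter can work.

- By Theorem 2, a planar self-starting structure counts correctly whenever all intervals between inputs are at least 8.
- By Theorem 3, no self-starting structure counts correctly on inputs spaced exactly 7 apart.
- By Theorem 1, a single start event is enough to permit all intervals of at least 7.

The counter in [1] is far smaller than these structures, but it accepts the second input only in a window of three time units.

### 4.2 A structure that is hard to predict

Theorem 1 also lets us store a long word in a wire and rewrite it as it circulates.

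**Proposition 7.** *For each $R\ge2$, the following problem is PSPACE-complete: given a planar structure that receives one input event at time 0, decide whether a specified port ever emits.*

*Proof.* A cell has at most $R+2$ states. A structure with $N$ cells can be simulated in polynomial space, and repeats a state within $(R+2)^N$ steps after its input. So the problem is in PSPACE.

For hardness, fix a deterministic one-tape Turing machine that stays within its input and has a PSPACE-complete acceptance problem. Such a machine is obtained by padding the inputs of a polynomial-space machine for any PSPACE-complete language. Write its configurations as words over an alphabet $\Gamma$, with the state attached to the scanned symbol, and let $\#$ be a separator.

Let $a_0\cdots a_{n-1}$ be the initial configuration followed by at least one $\#$, and put $a_{-1}=\#$. There is a fixed local rule $g$, preserving $\#$, such that the recurrence
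$$a_{i+n}=g(a_{i-1},a_i,a_{i+1})\qquad(i\ge0)$$
lists the successive configurations in blocks of length $n$.

Number $\Gamma$ from 0, and divide time into slots of length $T=R|\Gamma|$. Encode symbol $\gamma$ in slot $i$ by an event at $iT+\gamma R$, and encode $\#$ by no event. There is a fixed transition system with two inputs that reads their union as a sequence $(a_i)$. On its second output it writes $g(a_{i-1},a_i,a_{i+1})$ in slot $i+2$. On its first output it emits at the end of any slot containing the accepting state. Its outputs are $R$-sparse, so Theorem 1 realises it with some fixed delay $D$.

Pad with separators until $(n-2)T\ge D$. Join the second output to the second input by a wire of length $(n-2)T-D$, passing beneath the module. A symbol written in slot $i+2$ then returns in slot $i+n$.

The single input event supplies the start event and the encoding of $a_0\cdots a_{n-1}$ for the first input. To produce the latter, keep three streams: the start event, a working copy of it, and the word so far. For each symbol other than $\#$, shift the working copy to the required time and merge a copy of it into the word.

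The resulting structure is planar, has $O(n)$ cells, and can be constructed in polynomial time. Its first output emits if and only if the machine accepts. ∎

If the Turing machine is replaced by a binary counter that accepts on overflow, we obtain structures with $N$ cells whose first output occurs after $2^{\Omega(N)}$ steps. Their transition systems have $2^{\Omega(N)}$ states even when restricted, as in [1], to a single input event. This matches the upper bound $(R+2)^N$ up to a constant factor in the exponent.

## 5 Discussion and conclusions

The composition rules of [1] show that every fork and line structure is a transition system. I have shown that, given a start event and up to a constant delay, recovery time imposes the only further restriction on how such a structure transforms its inputs. Neither bridges nor an external clock add any behaviours of this kind. Without the start event, every quiescent system with $R$-sparse outputs can still be realised if one extra time unit is allowed between inputs, and in general that unit is necessary. Proposition 7 shows that no other representation of behaviour will make prediction possible in polynomial time in general, unless P = PSPACE.

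These results concern the idealised model of [1], and I report no simulations or experiments. The constructions depend on exact timing and on a common recovery time. Planarity is meant topologically, and I have not accounted for the area that channels of the required lengths would occupy. Each port is used either for input or for output, so environments that send excitations back into an output port are not covered.

I have made no attempt to minimise size or delay, and the least delay with which a given system can be realised remains to be found. Theorem 3 gives a necessary condition for a self-starting realisation on all $R$-sparse inputs, but a full characterisation of that boundary case is also open.
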